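\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Cyl}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\title{Ancient K\"ahler Ricci flows beyond\\ nonnegative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flow with nonnegative Ricci curvature is the product of a compact Fano factor and $\C^k$, unless it has a nonflat Ricci-flat blow-up limit. Without any sign condition, we show that an ancient flow splits if its tangent flow at infinity is the product of a compact K\"ahler-Einstein manifold and $\C^k$.
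\end{abstract}

\section{Introduction}

Throughout, $(M^m,g(t))_{t\le0}$ is a complete ancient solution to the K\"ahler Ricci flow
\[
\partial_t g=-2\Rc
\]
of complex dimension $m$, and $BK$ denotes its bisectional curvature. Unless stated, no curvature bound is assumed. All splittings are holomorphic and isometric, and a factor may be a point.

Y. Li \cite{Li20} proved that a $\kappa$-noncollapsed solution with $BK\ge0$ is $N\times\C^k$, with $N$ a compact Hermitian symmetric space. This built on work of Ni \cite{Ni05}, Deng-Zhu \cite{DZa,DZb} and Cho-Li \cite{CL20}. By Li-Ni \cite{LN20}, nonnegative orthogonal bisectional curvature is an equivalent hypothesis. The proof relies on the sign of $BK$, through Cao's Harnack inequality and the structure theory of nonnegatively curved manifolds.

Neither tool is available if only $\Rc\ge0$. Under this assumption, Deng-Wang-Zhang \cite{DWZ26} studied the volume growth of ancient solutions, and Xu-Zhang \cite{XZ26} showed that a K\"ahler Ricci shrinker is the product of a compact shrinker and $\C^k$. Our main result needs neither self-similarity nor a curvature bound. A \emph{blow-up limit} of the flow is a complete, smooth, pointed limit of $(M,\lambda_ig(t_i),x_i)$ with $\lambda_i|t_i|\to\infty$.

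\begin{thm}\label{thm:main1}
Let $(M^m,g(t))_{t\le0}$ be a complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flow with $\Rc\ge0$. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The flow is of Type-I and splits as $N\times\C^k$, where $N$ is a compact Fano manifold and $\C^k$ is flat.
\item Some blow-up limit is a nonflat, Ricci-flat K\"ahler manifold with Euclidean volume growth.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
If, in addition, $BK\ge-\Lambda(R+|t|^{-1})$ for some $\Lambda<\infty$, then (i) holds.
\end{cor}

The case $\Lambda=0$, together with the compact classification \cite{DZb}, is Li's theorem. Every Fano K\"ahler-Einstein manifold occurs as $N$ in (i), and the product of $\mathbb{CP}^1$ with the Eguchi-Hanson space satisfies (ii). The cigar, the Feldman-Ilmanen-Knopf shrinker and the Bryant soliton show, respectively, that noncollapsing, $\Rc\ge0$ and the K\"ahler condition are all needed.

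Our second result shows that the curvature hypothesis only has to be imposed at $t=-\infty$. Tangent flows are recalled in Section 3.

\begin{thm}\label{thm:main2}
Let $(M^m,g(t))_{t\le0}$ be a complete ancient K\"ahler Ricci flow with bounded entropy and with bounded curvature on compact time intervals.
\begin{enumerate}[label=(\roman*)]
\item If one tangent flow at infinity is $N\times\C^k$ with $N$ compact K\"ahler-Einstein, then the flow splits as $N'\times\C^k$ with $N'$ compact.
\item If one tangent flow at infinity is smooth and has $BK\ge0$, then the flow is the product of a compact Hermitian symmetric space and $\C^k$.
\end{enumerate}
\end{thm}

For the real Ricci flow, cylindrical tangent flows are studied in \cite{BL26,Li26}; there the splitting fails, as the Bryant soliton shows. Combining the two arguments, we obtain Li's conclusion under a weaker pointwise assumption.

\begin{thm}\label{thm:main3}
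There is $\ep=\ep(m,\kappa)>0$ such that every complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flow with $BK\ge-\ep(R+|t|^{-1})$ is the product of a compact Hermitian symmetric space and $\C^k$.
\end{thm}

We outline the proofs. The main step for Theorem \ref{thm:main1} is the Type-I bound, which we obtain by looking \emph{forward} in time. On an eternal solution with $\Rc\ge0$ the Ricci form is exact, and a time integral of $R$ almost solves the heat equation. (Such integrals are a familiar device; see \cite{NT04}.) If the volume growth is Euclidean, Zhang's gradient estimate \cite{Zh06} forces $R=0$. Otherwise, the rescaling theorem of Kapovitch-Wilking \cite{KW11} produces a compact factor, which is incompatible with exactness. Given the Type-I bound, we apply \cite{XZ26} to the asymptotic shrinker and transfer its splitting to the flow using holomorphic functions.

For Theorem \ref{thm:main2}, we observe that an almost cylindrical region is fibered by compact complex submanifolds, which do not move with time. As in \cite{Li20}, the K\"ahler class fixes their size. Koiso's inequality \cite{Ko83} then shows that such regions are stable under the flow.

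Section 2 contains the proof of Theorem \ref{thm:main1}, and Section 3 those of Theorems \ref{thm:main2} and \ref{thm:main3}. We do not classify the flows in alternative (ii) of Theorem \ref{thm:main1}; Section 4 states the expected answer.

\section{Ancient solutions with nonnegative Ricci curvature}

We write $d_t$, $B_t$ and $|\cdot|_t$ for the distance, balls and volume of $g(t)$, and $\Box=\partial_t-\Delta$. The scalar curvature and the Laplacian are the Riemannian ones.

\begin{defn}
As in \cite{Li20}, a metric is $\kappa$-noncollapsed if $|B(x,r)|\ge\kappa r^{2m}$ whenever $R\le r^{-2}$ on $B(x,r)$. A flow is $\kappa$-noncollapsed if all its time slices are. An ancient flow is of Type-I if $|\Rm|\le C/|t|$ for $t<0$.
\end{defn}

Noncollapsing passes to smooth limits. The K\"ahler form $\omega$ and the Ricci form $\rho$ satisfy
\begin{equation}\label{E1}
\partial_t\omega=-2\rho,\qquad \partial_t\rho=\ddb R,\qquad R=2\,\mathrm{tr}_\omega\rho,\qquad \Delta=2\,\mathrm{tr}_\omega\ddb.
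\end{equation}
Let $D_t$ be the time derivative in Uhlenbeck's gauge. By the Bochner formula, a time-independent holomorphic tensor $T$ satisfies
\begin{equation}\label{E2}
(D_t-\Delta)T=0,\qquad \Box|T|^2=-2|\na T|^2.
\end{equation}
We also recall \cite[Lemma 8.3]{Pe02}. If $|\Rm|\le Kr^{-2}$ on $B_t(x,r)\cup B_t(y,r)$, then, in the barrier sense and with $C=C(m,K)$,
\begin{equation}\label{E3}
\partial_td_t(x,y)\ge-C/r,\qquad \Box\, d_t(x,\cdot)\ge-C/r\quad\text{outside }B_t(x,r).
\end{equation}

\subsection*{2.1\quad Eternal solutions}

\begin{lem}\label{lem:pseudo}
For $v>0$ there are $\delta,c\in(0,1)$, depending on $m$ and $v$, with the following property. Let $g(t)$, $t\in[0,\delta]$, be a complete Ricci flow with bounded curvature, $\Rc\ge0$ and $|B_0(x,1)|_0\ge v$. Then there is $y\in B_0(x,1)$ such that for $t\in(0,\delta]$,
\[
|\Rm|\le t^{-1}\ \text{ on }B_t(y,\sqrt t),\qquad |B_t(y,\sqrt t)|_t\ge ct^m.
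\]
\end{lem}

\begin{proof}
In noncollapsed Ricci limits, regular points are dense and volume converges \cite{CC97}. By compactness, $B_0(x,1)$ contains a ball of definite radius and almost Euclidean volume. A concentric ball of definite radius satisfies an almost Euclidean isoperimetric inequality \cite{CM20}. Now apply pseudolocality \cite[10.1, 10.2]{Pe02}, in the complete version of \cite{CTY11}, at its center $y$.
\end{proof}

\begin{prop}\label{prop:eternal}
Let $(X^m,g(t))_{t\in\R}$ be a complete K\"ahler Ricci flow with uniformly bounded curvature and $\Rc\ge0$. Then $\rho$ is exact. If $g(0)$ has Euclidean volume growth, then $g(0)$ is Ricci-flat.
\end{prop}

\begin{proof}
For $T>0$ we have $0<\omega(T)\le\omega(0)$. Hence the integral of $[\omega(T)]=[\omega(0)]-2T[\rho]$ over a fixed $2$-cycle stays bounded as $T\to\infty$, and $[\rho]=0$.

Suppose now that $g(0)$ has Euclidean volume growth. For large $T$ and $t\in[-T,0]$, set
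\[
u_T(x,t)=\int_t^0R(x,s)\,ds+\int_0^T\Big(1-\frac sT\Big)R(x,s)\,ds,
\]
so that $0\le u_T\le CT$. By \eqref{E1} and an integration by parts in $s$,
\[
\ddb u_T=-\rho(t)+\frac{\omega(0)-\omega(T)}{2T}.
\]
Since $0\le\omega(0)-\omega(T)\le\omega(t)$, taking the trace gives
\begin{equation}\label{E4}
\Delta u_T=-R+e_T,\qquad \Box u_T=-e_T,\qquad 0\le e_T\le m/T.
\end{equation}

\textbf{Claim}: $u_T\le T^{1/4}$ on $X\times[-T/2,0]$ if $T$ is large.

For $t\le0$ we have $dV_t\ge dV_0$ and, by \eqref{E3}, $d_t\le d_0+C|t|$. So the asymptotic volume ratio of $g(t)$ is at least that of $g(0)$. Fix $x\in X$ and apply Lemma \ref{lem:pseudo} from time $-2T$ at the scale $A\sqrt T$, where $A=\sqrt{3/\delta}$. We obtain $y$ with $d_t(x,y)\le A\sqrt T$ and $R(y,t)\le C/T$ for $|t|\le T$. In particular, $u_T(y,t)\le C$. Here $A$ and $C$ do not depend on $x$ or $T$.

Let $h$ be the bounded solution of $\Box h=0$ with $h=u_T+1$ at $t=-T$. By \eqref{E4},
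\[
u_T+1\le h\le u_T+1+m< S:=C'T.
\]
Zhang's estimate \cite[Theorem 3.3]{Zh06} reads $|\na\log h|^2\le(t+T)^{-1}\log(S/h)$. Thus $\sqrt{\log(S/h)}$ is $T^{-1/2}$-Lipschitz for $t\ge-T/2$, and
\[
\log h(x,t)\le\log h(y,t)+2A\sqrt{\log S}\le C+2A\sqrt{\log S}.
\]
This proves the Claim.

Next, let $h'$ be the bounded solution of $\Box h'=0$ with $h'=u_T$ at $t=-T^{3/4}$. At time $0$, \eqref{E4} gives $|h'-u_T|\le mT^{-1/4}$. Since $h'^2+2(t+T^{3/4})|\na h'|^2$ is a subsolution, the Claim gives $|\na h'|\le T^{-1/8}$ at time $0$. Therefore, for fixed $p$, the functions $u_T(\cdot,0)-u_T(p,0)$ tend to $0$ locally uniformly as $T\to\infty$. Passing to the limit in the first equation of \eqref{E4} in the sense of distributions, we get $R(\cdot,0)=0$.
\end{proof}

\subsection*{2.2\quad The Type-I bound}

\begin{lem}\label{lem:pick}
Let $(M_i,g_i(t))_{t\in[a,b]}$ be complete, $\kappa$-noncollapsed K\"ahler Ricci flows with $\Rc\ge0$. Suppose $|\Rm|(x_i,t_i)\to\infty$ and $t_i\to t_*\in(a,b)$. Then there are $(y_i,s_i)$ with $s_i\to t_*$, $d_b(x_i,y_i)\to0$ and $Q_i=|\Rm|(y_i,s_i)\to\infty$, such that $(M_i,Q_ig_i(s_i+t/Q_i),y_i)$ subconverges to a complete eternal flow with $|\Rm|\le4$, nonflat at time $0$.
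\end{lem}

\begin{proof}
Set $L_i=|\Rm|(x_i,t_i)^{1/4}$ and start at $(x_i,t_i)$. Given $(y,s)$ with $Q=|\Rm|(y,s)$, move to a point of $B_s(y,L_iQ^{-1/2})\times[s-L_i^2/Q,s+L_i^2/Q]$ where $|\Rm|>4Q$, if there is one. Since $g_i(b)\le g_i(s)$, the total displacement is at most $2/L_i$ for $d_b$, and at most $2/L_i^2$ in time. The points stay in a compact set, so the process stops. Hamilton's compactness theorem applies at the last point.
\end{proof}

\begin{lem}\label{lem:KW}
Let $(X,g)$ be a complete Riemannian $n$-manifold with $\Rc\ge0$ which does not have Euclidean volume growth. Then some sequence $(X,\lambda_ig,x_i)$ converges without collapsing, in the pointed Gromov-Hausdorff sense, to $\R^l\times K$ with $K$ compact and $l<n$.
\end{lem}

\begin{proof}
Every Ricci limit space has a point with a Euclidean tangent cone, and this cone is $\R^n$ only in the noncollapsed case \cite{CC97}. A blow-down of $X$ is collapsed. So there is a largest $l<n$ such that $\R^l$ is a limit of rescalings of $X$.

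By \cite[Theorem 5.1]{KW11}, if complete $n$-manifolds with $\Rc\ge0$ converge to $\R^l$ with $l<n$, then after rescaling and changing base points they subconverge to $\R^l\times K$, where $K$ is compact and not a point. A Euclidean tangent cone of this space has dimension greater than $l$, hence equal to $n$. So the convergence is noncollapsed.
\end{proof}

\begin{prop}\label{prop:type1}
In the setting of Theorem \ref{thm:main1}, if (ii) fails, then the flow is of Type-I.
\end{prop}

\begin{proof}
Suppose $|t_i||\Rm|(x_i,t_i)\to\infty$. After rescaling so that $t_i=-1$, Lemma \ref{lem:pick} yields an eternal flow $(X,h(t))$ with bounded curvature, nonflat at time $0$. Its time slices, and all complete smooth limits of their rescalings, are blow-up limits of $M$. By Proposition \ref{prop:eternal}, the Ricci form of $X$ is exact and $h(0)$ does not have Euclidean volume growth.

Take $\lambda_i$, $x_i$ and $l<2m$ from Lemma \ref{lem:KW}, and consider the flows $h_i(t)=\lambda_ih(t/\lambda_i)$. By volume convergence, there are $D_i\to\infty$ and $v,C>0$ such that for all $x\in W_i:=B_0(x_i,D_i)$,
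\[
|B_0(x,1)|_0\ge v,\qquad |B_0(x,r)|_0\le Cr^l\quad(1\le r\le D_i).
\]
Lemma \ref{lem:pseudo} assigns to each $x\in W_i$ a point $y(x)$, which stays within distance $1$ of $x$. Its volume bound, and \eqref{E3} applied to $y(x)$ and $y(x')$ with $r=\sqrt t$, give
\begin{align}
|B_t(x,2)|_t&\ge c(\delta/4)^m&&\text{for }x\in W_i,\ t\in[\delta/4,\delta],\label{E5}\\
d_t(x,x')&\ge d_0(x,x')-C&&\text{for }x,x'\in W_i,\ t\in[0,\delta].\label{E6}
\end{align}
By \eqref{E6} and connectedness, $B_t(x,r)\subset B_0(x,r+C)$ whenever the closure of the latter ball lies in $W_i$.

\textbf{Claim}: The curvature of $h_i$ on $B_0(x_i,D_i/2)\times[\delta/3,2\delta/3]$ is bounded independently of $i$.

Otherwise, apply Lemma \ref{lem:pick} on $[\delta/4,\delta]$. The selected points lie in $W_i$. By \eqref{E5} and volume comparison, the resulting nonflat eternal limit has Euclidean volume growth. It is Ricci-flat by Proposition \ref{prop:eternal}, so (ii) holds, a contradiction.

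Hence $(X,h_i(\delta/2),x_i)$ subconverges smoothly to a complete K\"ahler manifold $Z$ with bounded geometry. It is $\kappa$-noncollapsed and has $\Rc\ge0$, its Ricci form has no periods, and
\begin{equation}\label{E7}
|B(z,r)|\le Cr^l\quad\text{for all }z\in Z,\ r\ge1.
\end{equation}
These properties pass to pointed limits of $Z$. If $Z=\R^a\times Z'$ with $Z'$ noncompact, a limit along a ray in $Z'$ splits off one more line by the Cheeger-Gromoll theorem. So we may assume that $Z=\R^a\times Z'$ with $Z'$ compact.

The translations preserve the parallel complex structure, so $Z/\mathbb Z^a$ is a compact K\"ahler manifold. Its Ricci form is the pullback of an exact form on $Z'$. Thus $\int\rho\wedge\omega^{m-1}=0$ and $R\equiv0$. Noncollapsing now gives $|B(z,r)|\ge\kappa r^{2m}$ in $Z$ for all $r$, contradicting \eqref{E7}.
\end{proof}

\subsection*{2.3\quad Holomorphic fibrations and the splitting}

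The next lemma is a version of Kodaira's stability theorem \cite{Ko63}. We include a proof because our complex structures do not come in an analytic family.

\begin{lem}\label{lem:fiber}
Suppose K\"ahler manifolds $(M_i,g_i,J_i,x_i)$ converge smoothly to a product $N\times\C^k$, with $N$ a compact Fano manifold. Then there are $A_i\to\infty$ and holomorphic maps $u_i:B(x_i,A_i)\to\C^k$ whose difference from the projection $z$ tends to $0$ on these balls, with all derivatives.
\end{lem}

\begin{proof}
By a diagonal argument, it suffices to work near $N\times\bar B$ for a fixed ball $B\subset\C^k$. Let $\Sigma$ be the graph of an almost constant map $v:N\to\C^k$. For $X$ tangent to $\Sigma$, split $J_iX=J^\top X+\Phi X$ into tangent and normal parts. Let $J^\perp$ be the normal part of $J_i$ on normal vectors. Using the two projections, regard $\Phi$ as a $\C^k$-valued $1$-form on $N$.

For the product structure, the linearization of $v\mapsto\Phi$ is $2\sqrt{-1}\,\bar\partial$. By the implicit function theorem, for large $i$ and each $z\in B$ there is a unique $v_z$ near $z$, with mean value $z$, such that $\bar\partial^*\Phi^{0,1}=0$ on $N$. It depends smoothly on $z$, and $v_z-z\to0$ smoothly as $i\to\infty$.

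The equations $J_i^2=-1$ and $\na J_i=0$ give
\[
\Phi J^\top+J^\perp\Phi=0,\quad (J^\top)^2=-1+\Phi^*\Phi,\quad d^\perp\Phi(X,Y)=\II(J^\top X,Y)-\II(X,J^\top Y).
\]
By the last two identities, $d^\perp\Phi$ is $J^\top$-invariant up to $O(|\II||\Phi|^2)$. Together with the first, this yields
\[
\|\Phi^{1,0}\|_{W^{1,2}}+\|\bar\partial\Phi^{0,1}\|_{L^2}\le o(1)\|\Phi\|_{W^{1,2}}.
\]
Since $\bar\partial^*\Phi^{0,1}=0$ and $H^{0,1}(N)=0$, the elliptic estimate forces $\Phi=0$. So the graphs of the $v_z$ are complex submanifolds. They are the fibers of a smooth map $\pi_i$ close to $z$.

Varying $z$ gives a real $2k$-dimensional space of holomorphic sections of the normal bundle of a fiber. There are no others: the normal $\bar\partial$-operator is close to the trivial one, so a holomorphic section with mean value zero vanishes. This space is therefore $J_i$-invariant. Hence $J_i$ descends under $\pi_i$ to an integrable complex structure $j_i$ on $B$, and $j_i$ tends to the standard structure. For large $i$, $|z|^2$ is strictly $j_i$-plurisubharmonic. H\"ormander's $L^2$ estimate corrects $z$ by $o(1)$ to $j_i$-holomorphic coordinates on a slightly smaller ball. We compose them with $\pi_i$.
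\end{proof}

\emph{Proof of Theorem \ref{thm:main1}}: Blow-up limits of a Type-I flow are flat, so (i) and (ii) exclude each other. Assume that (ii) fails. By Proposition \ref{prop:type1} the flow is of Type-I.

Fix $p\in M$ and $\tau_i\to\infty$, and set $g_i(t)=\tau_i^{-1}g(\tau_it)$. By \cite[Theorem 3.1]{Na10}, $(M,g_i(-1),p)$ subconverges to a complete K\"ahler Ricci shrinker with $\Rc\ge0$. By \cite[Theorem 1.2]{XZ26}, every such shrinker is $N_0\times\C^k$ with $N_0$ a compact shrinker. Take $u_i$ from Lemma \ref{lem:fiber}, with $u_i(p)=0$.

For a unit vector $a\in\C^k$, let $f=\mathrm{Re}\langle u_i,a\rangle$. We work with $g_i(t)$ for $t\in[-1,0)$. At $t=-1$ we have $|\na f|^2=1+o(1)$, and $|f|\le2A_i$. As the metric decreases in time,
\begin{equation}\label{E8}
|\na f|^2\ge1-o(1).
\end{equation}
By \eqref{E3}, $d_t\ge d_{-1}-C$. So $f$ is defined and harmonic on $B_t(p,A_i/2)$, and the Cheng-Yau estimate gives $|\na f|\le C$ on $B_t(p,A_i/4)$.

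Choose a smooth $\phi$ with $\phi=0$ on $[0,1]$, $0\le\phi'\le1$, $|\phi''|\le2$ and $\phi(s)\ge s-2$. By \eqref{E3}, the function $b=\phi(d_t(p,\cdot))+C(1-\sqrt{|t|})$ satisfies $\Box b\ge0$ if $C$ is large. Since $\Box|\na f|^2=-2|\na^2f|^2$, the maximum principle on $\{d_t(p,\cdot)\le A_i/4\}$ gives
\begin{equation}\label{E9}
|\na f|^2\le1+o(1)+C'b/A_i.
\end{equation}

We return to the original scale. By \eqref{E8} and \eqref{E9}, $\sqrt{\tau_i}\,u_i$ subconverges to a holomorphic map $u:M\to\C^k$ with $|\na\mathrm{Re}\langle u,a\rangle|_{g(t)}\equiv1$ for all unit $a$ and all $t$. By \eqref{E2}, $\na^2u=0$. Thus the flow splits as $N\times\C^k$, where $N=u^{-1}(0)$ is connected. The fiber of $u_i$ through $p$ is compact, connected and of dimension $m-k$. Since $u$ is constant on it, it equals $N$. Being a small deformation of $N_0$, it is Fano. \qed

\medskip
\emph{Proof of Corollary \ref{cor:main}}: Every blow-up limit satisfies $BK\ge-\Lambda R$. If it is Ricci-flat, then $BK$ is nonnegative with vanishing trace, so the limit is flat. \qed

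\section{Ancient solutions with a cylindrical tangent flow}

Until the proof of Theorem \ref{thm:main3}, all flows are complete and have bounded curvature on compact time intervals. Fix $p\in M$, and let $d\nu_t=(4\pi|t|)^{-m}e^{-f}dV_t$ be the conjugate heat kernel based at $(p,0)$. The flow has \emph{bounded entropy} if $\int f\,d\nu_t$ is bounded below. We use three facts from \cite{Ba20a}; see \cite[Appendix A]{Ba21} for the complete case.

\begin{enumerate}[label=(C\arabic*)]
\item For each $t<0$ there is a \emph{center} $z(t)$, that is, a point with $\int d_t^2(z(t),\cdot)\,d\nu_t\le H|t|$, where $H=H(m)$. For $t$ in a compact interval, the centers lie in a compact set.
\item For each $K$ there is $D=D(m,K)$ such that, if $|\Rm|\le K/|t|$ on $B_t(z(t),D\sqrt{|t|})\times[t,t/4]$, then $z(s)\in B_t(z(t),D\sqrt{|t|})$ for $s\in[t,t/4]$; see \cite[Corollary 9.6]{Ba20a}.
\item If the entropy is bounded, then Perelman's monotonicity formula gives
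\[
\int_{-\infty}^{-1}|t|\int_M\Big|\Rc+\na^2f-\frac{g}{2|t|}\Big|^2d\nu_t\,dt<\infty.
\]
\end{enumerate}

Suppose that $\tau_i\to\infty$, and that $\tau_i^{-1}g(\tau_it)$ converges smoothly for $-1<t<-1/4$ on a large ball around $z(-\tau_i/2)$. The densities of $\nu$ then subconverge by parabolic estimates. The limit density is positive for $t<-1/2$, by (C1) and the strong maximum principle. By (C3), the limit satisfies the shrinker equation there. In particular,
\begin{equation}\label{E10}
\omega-2|t|\rho=2|t|\ddb f.
\end{equation}
A \emph{smooth tangent flow at infinity} is a complete smooth limit of $(M,\tau_i^{-1}g(-\tau_i),J,z(-\tau_i))$ with $\tau_i\to\infty$. This is the smooth case of the notion in \cite{Ba20b}.

Fix a compact K\"ahler-Einstein manifold $(N,g_N,J_N)$ of dimension $d=m-k$ with $\Rc=g_N/2$. Let $\Cyl=N\times\C^k$, with the flow $|t|g_N+g_E$. All constants may depend on $\Cyl$.

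\begin{defn}
A point $(x,t)$ with $t<0$ is $\ep$-cylindrical if, on the ball of radius $\ep^{-1}$ around $x$, the structure $(|t|^{-1}g(t),J)$ is $\ep$-close in $C^{[1/\ep]}$ to a region of $\Cyl$.
\end{defn}

\begin{lem}\label{lem:prop}
For $\eta,\theta\in(0,1)$ there is $\ep>0$ such that, if $(x,-1)$ is $\ep$-cylindrical in a flow defined on $[-1,-\theta]$, then every point of $B_{-1}(x,\eta^{-1})\times[-1,-\theta]$ is $\eta$-cylindrical. Moreover, in the chart given at time $-1$, the flow is $\eta$-close there to $|t|g_N+g_E$.
\end{lem}

\begin{proof}
Let $\ep\to0$. Pseudolocality \cite[10.3]{Pe02}, \cite{CTY11} and Shi's estimates give, on a definite time interval, a complete limit flow with bounded curvature starting from $\Cyl$. By uniqueness \cite{CZ06}, it is $|t|g_N+g_E$. Finitely many such steps reach $-\theta$.
\end{proof}

By Lemma \ref{lem:fiber}, an $\ep$-cylindrical point with $\ep$ small lies on a compact complex submanifold $F$ close to $N$, which we call its \emph{fiber}. It is a level set of a holomorphic submersion $u$ defined on a much larger ball. Since $u$ is constant on compact connected subvarieties, $F$ does not depend on the chart. For the same reason, it does not change with time in Lemma \ref{lem:prop}. The normal bundle of $F$ is trivial, so $\rho|_F$ is cohomologous to the Ricci form $\rho_F$ of $F$.

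\subsection*{3.1\quad Flows that are everywhere almost cylindrical}

\begin{prop}\label{prop:liou}
There is $\eta>0$ such that a K\"ahler Ricci flow on $M\times(-\infty,-1]$, all of whose points are $\eta$-cylindrical, splits as $N'\times\C^k$, where $N'$ is a fiber. If $N$ is Hermitian symmetric, then so is each time slice of $N'$.
\end{prop}

\begin{proof}
The fibers define a time-independent holomorphic subbundle $\mathcal V\subset TM$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$. In Uhlenbeck's gauge, $\Pi$ is a universal smooth function of a local holomorphic frame $V_a$ of $\mathcal V$. At a given point we can choose the frame to be unitary with $\na V_a=(\na\Pi)V_a$. Hence \eqref{E2} and the chain rule give
\[
(D_t-\Delta)\Pi=\mathcal Q_\Pi(\na\Pi,\na\Pi),
\]
where $\mathcal Q_\Pi$ is a universal quadratic form depending smoothly on $\Pi$. Along any Ricci flow, a tensor $T$ satisfies
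\begin{equation}\label{E11}
(D_t-\Delta)\na_aT=\na_a(D_t-\Delta)T+2\sum_bR(e_a,e_b)\na_bT,
\end{equation}
where the curvature acts on the indices of $T$.

\textbf{Claim}: $\na\Pi\equiv0$ if $\eta$ is small.

Otherwise, take flows with $\eta_i\to0$ and $b_i:=\sup|t|^{1/2}|\na\Pi|>0$. By Lemma \ref{lem:fiber}, $b_i\to0$. After a parabolic rescaling, $|\na\Pi|(x_i,-1)\ge b_i/2$ for some $x_i$. The flows based at $x_i$ converge to the flow on $\Cyl$. By \eqref{E11}, $B_i=b_i^{-1}\na\Pi$ solves a linear parabolic system, in which the coefficients coming from $\mathcal Q$ tend to $0$. So $B_i$ subconverges to a tensor $B\ne0$ on $\Cyl\times(-\infty,-1]$ with
\[
|B|\le|t|^{-1/2},\qquad (D_t-\Delta)B_a=2\sum_bR(e_a,e_b)B_b.
\]
Each $B_X$ is self-adjoint and interchanges $TN$ and $T\C^k$. Hence $\alpha(X,Y):=dz^l(B_XY)$ is nonzero for some $l$. It satisfies
\[
(D_t-\Delta)\alpha=2\mathring R\alpha,\qquad(\mathring R\alpha)(X,Y)=\sum_b\alpha(e_b,R(e_b,X)Y).
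\]
Differentiating $du\circ\Pi=0$ gives $du((\na_X\Pi)Y)=-\na^2u(X,\Pi Y)$. In the limit, $\alpha$ is therefore of type $(2,0)$, vanishes for $Y\in T\C^k$, and is symmetric on $TN\times TN$.

The curvature term involves only this last block. Its real and imaginary parts are symmetric tensors $h$ with $h(J\cdot,J\cdot)=-h$. On such tensors, $\na^*\na-2\mathring R$ corresponds to the $\bar\partial$-Laplacian on $TN$-valued $(0,1)$-forms, because $N$ is K\"ahler-Einstein; see \cite{Ko83} or \cite[Chapter 12]{Be87}. Thus
\[
\int_N|\na h|^2-2\langle\mathring Rh,h\rangle\ge0.
\]
Consequently, the average $q(z,t)$ of $|\alpha|^2$ over $N\times\{z\}$ is a subsolution of the heat equation on $\C^k$. Since $q\le C/|t|$, the maximum principle from $t=-\infty$ gives $q=0$. This contradiction proves the Claim.

Now $\Rc$ preserves $\mathcal V$, so $\mathcal V^\perp$ is independent of time. The fibers are simply connected, so the universal cover of the flow splits as $N'\times Y$. On $Y$ we have $|\Rm|\le o(1)/|t|$ as $\eta\to0$, and hence $\Box|\Rm|^2\le|\Rm|^2/|t|$. Thus $|t|\sup_Y|\Rm|^2$ is nonincreasing and tends to $0$ at $-\infty$, and $Y=\C^k$ is static.

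It follows that each element of $\pi_1(M)$ is represented, for $t\ll0$, by a loop of length at most $(\mathrm{diam}\,N+1)\sqrt{|t|}$. Such a loop contracts in a cylindrical chart. So $M=N'\times\C^k$.

Finally, let $N=\prod N_a$ be Hermitian symmetric, with irreducible factors $N_a$. Since $H^1(N,TN)=0$ \cite{Bo57}, any complex structure near $J_N$ is carried to $J_N$ by a diffeomorphism near the identity. So $N'$ and its asymptotic shrinker \cite{Na10} are both biholomorphic to $N$. That shrinker is Einstein, as the Futaki invariant vanishes, and it is isomorphic to $g_N$ by \cite{BM87}. Hence there are $\tau_i\to\infty$ such that $\tau_i^{-1}g(-\tau_i)|_{N'}\to g_N$ up to automorphisms of $N$. These automorphisms permute the factors.

Let $P_a$ be the holomorphic projection of $T^{1,0}N$ onto $T^{1,0}N_a$. Then $|P_a|^2\ge\dim N_a$, with equality exactly when $P_a$ is orthogonal. By \eqref{E2}, $\sup|P_a|^2$ is nonincreasing, and it tends to $\dim N_a$ along $-\tau_i$. So $P_a$ is orthogonal and parallel, and the flow is a product of flows $g_a(t)$ on the $N_a$.

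As $b_2(N_a)=1$, we have $[\omega_a(t)]=2(T_a-t)[\rho]$ for some $T_a$. Perelman's entropy $\mu(g_a(t),T_a-t)$ is nondecreasing and tends to its K\"ahler-Einstein value at $-\infty$. Testing with a constant function shows that it never exceeds this value. So $g_a(t)$ is a shrinker, and hence symmetric as above.
\end{proof}

\subsection*{3.2\quad Stability of cylindrical regions}

We need the following results of Sun-Wang \cite{SW15} and Chen-Sun \cite{CS14}.
\begin{enumerate}[label=(S\arabic*)]
\item Every compact shrinker close to $g_N$ has the same entropy as $g_N$.
\item A normalized K\"ahler Ricci flow in the canonical class which starts close to $(g_N,J_N)$ converges, modulo diffeomorphisms, to a K\"ahler-Einstein structure. The limit tends to $(g_N,J_N)$ as the initial data do.
\item Up to holomorphic isometry, such a K\"ahler-Einstein limit depends only on the initial complex manifold.
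\end{enumerate}
Fix $\eta$ small enough for Proposition \ref{prop:liou}, (S1) and (S2), with $\eta^{-1}$ much larger than $D$, $H$ and $\mathrm{diam}\,N$. Fix $\ep$ from Lemma \ref{lem:prop} for $\eta/2$ and $\theta=1/8$.

For a fiber $F$ in a flow defined up to time $0$, put
\begin{equation}\label{E12}
s(F)=\int_F\omega(0)\wedge\rho_F^{d-1}=\int_F\big(\omega(t)-2|t|\rho\big)\wedge\rho_F^{d-1},
\end{equation}
with $s(F)=0$ if $d=0$. This number scales like time, and it is the same for all fibers in one chart.

\begin{prop}\label{prop:stab}
There is $\delta>0$ with the following property. Consider a flow on $[-1,0]$, and set $t_j=-4^{-j}$ and $x_j=z(t_j)$. Suppose $(x_0,-1)$ is $\delta$-cylindrical with fiber $F$. If $j=0$ or $s(F)\le\delta|t_j|$, then every point of $B_{t_j}(x_j,1)$ is $\ep$-cylindrical at time $t_j$, and its fiber $F'$ satisfies $s(F')=s(F)$.
\end{prop}

\begin{proof}
Let $\Omega_j$ be the closed $g(t_j)$-ball around $x_j$ of radius $r_j=L(1+2^{-j/2})$, where $L$ is a large constant. Call $j$ \emph{good} if all points of $\Omega_j$ are $\ep$-cylindrical at time $t_j$.

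If $j$ is good, then Lemma \ref{lem:prop}, (C2) and \eqref{E3} give $d_{t_j}(x_j,x_{j+1})\le D2^{-j}$ and
\[
d_{t_{j+1}}(x_{j+1},y)\ge d_{t_j}(x_j,y)-C2^{-j}\quad\text{for }y\in\Omega_j.
\]
For large $L$, the connected set $\Omega_{j+1}$ thus misses the $g(t_j)$-sphere of radius $r_j-2^{-j/2}$ around $x_j$. Hence
\begin{equation}\label{E13}
B_{t_j}(y,2^{-j/2})\subset\Omega_j\quad\text{for all }y\in\Omega_{j+1}.
\end{equation}
So, as long as the indices are good, the $\Omega_j$ are nested and their fibers are fibers at time $-1$. It suffices to show that all the stated indices are good.

Suppose not. Take counterexamples with $\delta_i\to0$ and first bad index $l_i$, and choose $y_i\in\Omega_{l_i}$ which is not $\ep$-cylindrical at time $t_{l_i}$. By Lemma \ref{lem:prop}, $l_i\to\infty$. The fibers $F_i$ through $y_i$, with their metrics at time $-1$, converge to $N$.

Rescale the flows by $4^{l_i}$. The radius in \eqref{E13} is $2^{j/2}\sqrt{|t_j|}$, and $2^{j/2}\to\infty$. By Lemma \ref{lem:prop}, the flows based at $y_i$ therefore subconverge to a complete flow on $(-\infty,-1]$, all of whose points are $\eta$-cylindrical. By Proposition \ref{prop:liou}, this flow is $N'\times\C^k$, where $N'$ is the limit of the rescaled $F_i$.

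After rescaling, $s(F_i)\le\delta_i$, and $\rho_{F_i}$ is uniformly positive at time $-1$. So the positive forms $\omega_i(0)|_{F_i}$ tend to $0$ in $L^1$. It follows that $[\omega(t)]=2|t|[\rho]$ on $N'$, so the normalized flow on $N'$ lies in the canonical class. Its backward limits are shrinkers near $g_N$. By (S2), its forward continuation converges to an Einstein metric near $g_N$. By (S1) its entropy is constant. So it is a shrinker isometric to its forward limit, and $N'$ is K\"ahler-Einstein.

Apply (S2) to $F_i$ near $N$ and near $N'$, each time with initial metric $2\rho_{F_i}$. By (S3), the two limits are isomorphic. They converge to $N$ and to $N'$ respectively, so $N'$ at time $-1$ is holomorphically isometric to $N$. Then $(y_i,t_{l_i})$ is $\ep$-cylindrical for large $i$, a contradiction.
\end{proof}

\begin{thm}\label{thm:gap}
Suppose an ancient flow has bounded entropy, and $(z(-\tau_i),-\tau_i)$ is $\delta$-cylindrical for some $\tau_i\to\infty$. Then it splits as $N'\times\C^k$ with $N'$ compact. If $N$ is Hermitian symmetric, then so is $N'$.
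\end{thm}

\begin{proof}
Let $F_i$ be the fiber of $(z(-\tau_i),-\tau_i)$ and $s_i=s(F_i)$. Let $l_i\ge0$ be the first index for which
\[
\sigma_i:=4^{-l_i}\tau_i<4\max\{1,s_i/\delta\}.
\]
By Proposition \ref{prop:stab}, at each time $t=-4^{-j}\tau_i$ with $0\le j\le l_i$, all points of $B_t(z(t),\sqrt{\tau_i})$ are $\ep$-cylindrical, and their fibers have $s=s_i$.

If $\sigma_i\to\infty$ along a subsequence, then $s_i/\sigma_i\ge\delta/4$. On the other hand, by Lemma \ref{lem:prop} and (C2), the flows rescaled by $\sigma_i^{-1}$ subconverge on a large ball around $z(-\sigma_i)$, and the limit satisfies \eqref{E10}. By \eqref{E12}, $s_i/\sigma_i\to0$, a contradiction. So $\sigma_i\le\sigma$ for some $\sigma$.

Fix $x\in M$ and $t\le-\sigma$. For large $i$, one of the above times $t'$ lies in $[4t,t]$, and $x\in B_{t'}(z(t'),\sqrt{\tau_i})$ by (C1). By Lemma \ref{lem:prop}, $(x,t)$ is $\eta$-cylindrical. Proposition \ref{prop:liou} gives the conclusion for $t\le-\sigma$, and uniqueness \cite{CZ06} extends it to $t\le0$.
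\end{proof}

\emph{Proof of Theorem \ref{thm:main2}}: Part (i) is contained in Theorem \ref{thm:gap}. So is (ii), since a K\"ahler Ricci shrinker with $BK\ge0$ is $N\times\C^k$ with $N$ Hermitian symmetric and Einstein \cite{Ni05,LN20,XZ26}. \qed

\medskip
\emph{Proof of Theorem \ref{thm:main3}}: Suppose $M_j$ are counterexamples with $\ep_j\to0$.

\textbf{Claim}: For large $j$, $|\Rm|\le C/|t|$ on $M_j$, with $C$ independent of $j$.

Otherwise, Perelman's backward point-picking \cite[proof of 10.1]{Pe02} gives rescalings, defined on $(-\infty,T_j]$ with $T_j\to\infty$, which subconverge on $(-\infty,0]$. The limit is a complete, nonflat, $\kappa$-noncollapsed flow with $BK\ge0$. By Corollary \ref{cor:main}, it is $N\times\C^k$ with $N$ Fano of dimension $d\ge1$. Lemma \ref{lem:fiber} gives compact complex submanifolds $F_j\to N$. Then
\[
0<\int_{F_j}\omega(T_j)\wedge\omega(0)^{d-1}=\int_{F_j}\omega(0)^d-2T_j\int_{F_j}\rho\wedge\omega(0)^{d-1}\longrightarrow-\infty,
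\]
which proves the Claim.

Restrict each flow to $t\le-1$ and shift time by $1$. It is then of Type-I, has bounded curvature and is $\kappa$-noncollapsed, so its entropy is bounded \cite{CMZ21}. Choose a tangent flow $S_j$ at infinity. It is a smooth, $\kappa$-noncollapsed shrinker with $|\Rm|\le C$ and $BK\ge-C\ep_j$. The $S_j$, based at their centers, subconverge together with their conjugate heat kernels, as in the derivation of \eqref{E10}. The limit is a shrinker $\Cyl$ with $BK\ge0$, so its compact factor is Hermitian symmetric.

For large $j$, $M_j$ satisfies the hypothesis of Theorem \ref{thm:gap} for this $\Cyl$. So it has the asserted form for $t\le-1$ in the original time, and for all $t\le0$ by uniqueness and continuity. This is a contradiction. \qed

\section{Further discussion}

Theorem \ref{thm:main1} leaves open the structure of the flows in alternative (ii). We expect the following, but have not proved it.

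\begin{conj}
The universal cover of a complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flow with $\Rc\ge0$ is the product of an ancient flow on a compact Fano manifold and a static Ricci-flat K\"ahler manifold with Euclidean volume growth.
\end{conj}

In this generality the tangent flow at infinity can be singular. A fixed base point may then converge to the singular set, where Lemma \ref{lem:fiber} and the lower bound \eqref{E8} are not available.

\begin{thebibliography}{CMZ21}\small
\bibitem[Ba20a]{Ba20a} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem[Ba20b]{Ba20b} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.
\bibitem[Ba21]{Ba21} R. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.
\bibitem[BL26]{BL26} R. Bamler, Y. Lai, \emph{Cylindrical Ricci flows and the PDE-ODI principle}, arXiv:2611.29246.
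\bibitem[BM87]{BM87} S. Bando, T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[Be87]{Be87} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem[Bo57]{Bo57} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem[CM20]{CM20} F. Cavalletti, A. Mondino, \emph{Almost Euclidean isoperimetric inequalities in spaces satisfying local Ricci curvature lower bounds}, IMRN (2020).
\bibitem[CMZ21]{CMZ21} P.-Y. Chan, Z. Ma, Y. Zhang, \emph{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.
\bibitem[CTY11]{CTY11} A. Chau, L.-F. Tam, C. Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011).
\bibitem[CC97]{CC97} J. Cheeger, T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below I}, J. Differential Geom. 46 (1997).
\bibitem[CZ06]{CZ06} B.-L. Chen, X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
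\bibitem[CS14]{CS14} X. Chen, S. Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. 180 (2014).
\bibitem[CL20]{CL20} J. H. Cho, Y. Li, \emph{Ancient solutions to the Ricci flow with isotropic curvature conditions}, arXiv:2005.11866.
\bibitem[DWZ26]{DWZ26} Y. Deng, G. Wang, Y. Zhang, \emph{Ancient Ricci flows with nonnegative Ricci curvature}, arXiv:2603.28014.
\bibitem[DZ20a]{DZa} Y. Deng, X. Zhu, \emph{Rigidity of $\kappa$-noncollapsed steady K\"ahler-Ricci solitons}, Math. Ann. 377 (2020).
\bibitem[DZ20b]{DZb} Y. Deng, X. Zhu, \emph{A note on compact $\kappa$-solutions of K\"ahler-Ricci flow}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem[KW11]{KW11} V. Kapovitch, B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.
\bibitem[Ko63]{Ko63} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).
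\bibitem[Ko83]{Ko83} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).
\bibitem[LN20]{LN20} X. Li, L. Ni, \emph{K\"ahler-Ricci shrinkers and ancient solutions with nonnegative orthogonal bisectional curvature}, J. Math. Pures Appl. 138 (2020).
\bibitem[Li20]{Li20} Y. Li, \emph{Ancient solutions to the K\"ahler Ricci flow}, arXiv:2008.06951.
\bibitem[Li26]{Li26} Y. Li, \emph{Strong uniqueness of generalized cylindrical tangent flows}, arXiv:2611.41106.
\bibitem[Na10]{Na10} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010).
\bibitem[Ni05]{Ni05} L. Ni, \emph{Ancient solutions to K\"ahler-Ricci flow}, Math. Res. Lett. 12 (2005).
\bibitem[NT04]{NT04} L. Ni, L.-F. Tam, \emph{K\"ahler-Ricci flow and the Poincar\'e-Lelong equation}, Comm. Anal. Geom. 12 (2004).
\bibitem[Pe02]{Pe02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
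\bibitem[SW15]{SW15} S. Sun, Y. Wang, \emph{On the K\"ahler-Ricci flow near a K\"ahler-Einstein metric}, J. Reine Angew. Math. 699 (2015).
\bibitem[XZ26]{XZ26} T. Xu, Z. Zhang, \emph{On the structure of K\"ahler-Ricci shrinkers}, arXiv:2610.28238.
\bibitem[Zh06]{Zh06} Q. S. Zhang, \emph{Some gradient estimates for the heat equation on domains and for an equation by Perelman}, IMRN (2006).
\end{thebibliography}

\end{document}
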